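# Maximum efficiency of the quantum Otto cycle under strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Otto cycle that couples strongly to its reservoirs can be more efficient than its weak coupling counterpart, but the largest attainable efficiency has not been known. In this study, we determine it asymptotically for the model of Kaneyasu and Hasegawa, optimizing over all admissible interactions and keeping every term of the efficiency. For generic reservoirs of independent spins, the gap to the Carnot efficiency is fixed by the heat capacities. When the reservoir Hamiltonians are also optimized at dimension $N$, the gap closes as $1/\ln^2N$, and we obtain its exact coefficient. An explicit spectrum attains the optimum for every working medium, and all optimal reservoirs share one limiting energy distribution. The same analysis gives the sharp finite-size correction to Landauer's principle, $2\pi^2(\Delta S)^2/\ln^2N$. This is asymptotically $\pi^2$ times the Reeb–Wolf lower bound, and it proves that the erasure protocol of Lipka-Bartosik and Perarnau-Llobet is optimal to leading order.

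## I. Introduction

How closely an engine can approach the Carnot efficiency $\eta_C=1-\beta_h/\beta_c$ is one of the oldest questions in thermodynamics. Here $\beta_h<\beta_c$ are the inverse temperatures of the two reservoirs. In quantum thermodynamics, the question is often posed for the Otto cycle [1]. With weak coupling, its two thermalization processes are irreversible, and its efficiency stays a finite distance below $\eta_C$ however large the reservoirs are.

For small systems, the interaction with the reservoirs has to be taken into account. The cost of switching it often lowers the performance [2,3], although interrupted thermalization can give an advantage at fixed power [4]. Kaneyasu and Hasegawa [5] formulated a strong coupling Otto cycle for general reservoirs and expressed its efficiency through relative entropies. They designed an interaction that minimizes one of the two dissipative terms of each contact, and observed numerically that it usually beats weak coupling. The other term was left uncontrolled, so the maximum efficiency remained undetermined.

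The corresponding problem is also open for a single finite reservoir. Reeb and Wolf [6] proved that lowering the entropy of a system by $\Delta S$ with an $N$-level reservoir produces at least $2(\Delta S)^2/[\ln^2(N-1)+4]$ of entropy. Mohammady and Romito [7] derived a related dimension bound for engines, and Tajima and Hayashi [8] expanded the optimal efficiency for reservoirs of identical particles. For the erasure of one bit with $M$ interacting qubits, Lipka-Bartosik and Perarnau-Llobet [9] constructed a protocol with entropy production $2\pi^2/M^2$, whereas the Reeb–Wolf bound gives about $2/M^2$. For noninteracting qubits, they listed the lower bound $1/(3M)$ and the best known protocol, $\pi^2/(8M)$ [10].

In this study, we derive a lower bound on the dissipation that holds for every interaction, together with a matching upper bound. These give the maximum efficiency of the strong coupling model to leading order, both for given spin reservoirs and for optimal reservoirs of a given dimension. They also close the two gaps in the erasure problem. All results are analytical.

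## II. Strong coupling model

This section reviews the model of Ref. [5]. We write $S(\rho)=-\mathrm{Tr}[\rho\ln\rho]$ and $D(\rho\|\sigma)=\mathrm{Tr}[\rho(\ln\rho-\ln\sigma)]$.

### A. Process

The working medium has $n$ levels, and its Hamiltonian alternates between $H_S^c$ and $H_S^h$. The corresponding Gibbs states at $\beta_c$ and $\beta_h$ are $\rho_S^{c,\rm eq}$ and $\rho_S^{h,\rm eq}$. Adiabatic compression takes $\rho_S^{c,\rm eq}$ to $\rho_S^h$, and adiabatic expansion takes $\rho_S^{h,\rm eq}$ to $\rho_S^c$. Neither changes the populations. We assume

$$\Delta S=S(\rho_S^{h,\rm eq})-S(\rho_S^{c,\rm eq})>0,$$

which is necessary for engine operation.

Each adiabatic process is followed by a contact with a reservoir. We treat both contacts at once by setting $(\rho,\sigma)=(\rho_S^i,\rho_S^{i,\rm eq})$ for $i=h,c$ and dropping the index. The entropy change $a=S(\sigma)-S(\rho)$ equals $\Delta S$ on the hot side and $-\Delta S$ on the cold side. The reservoir is finite-dimensional and starts in $\tau=e^{-\beta H_B}/Z_B$.

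*Thermalization.*—An interaction $H_{SB}$ with $\mathrm{Tr}[H_{SB}(\rho\otimes\tau)]=0$ is switched on. The compound system relaxes from $P=\rho\otimes\tau$ to the Gibbs state $R$ of $H_S+H_B+H_{SB}$.

*Decoupling.*—A unitary $U$ takes $R$ to $\sigma\otimes\tau$. Hence the admissible interactions are exactly those with

$$R=U^\dagger(\sigma\otimes\tau)U,\qquad H_{SB}=U^\dagger(H_S+H_B)U-(H_S+H_B)+\text{const}. \tag{1}$$

Optimizing the interaction therefore means optimizing $U$.

### B. Efficiency

The heat $Q$ absorbed in one contact satisfies $\beta Q=a-\Sigma_\kappa$, where

$$\Sigma_\kappa(U)=D(P\|R)+\kappa\,D(\mathrm{Tr}_SR\,\|\,\tau). \tag{2}$$

Reference [5] uses the heat definition of Ref. [11] and obtains Eq. (2) with $\kappa=1$. One may instead count the unitary decoupling entirely as work. The heat is then the energy gained by the compound system during thermalization, so that $\beta Q=S(R)-S(P)-D(P\|R)$. This is Eq. (2) with $\kappa=0$. We treat both conventions.

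For a cycle that absorbs heat from the hot reservoir, the efficiency is

$$\eta_{\rm str}=1-\frac{\beta_h}{\beta_c}\,\frac{\Delta S+\Sigma_\kappa^c}{\Delta S-\Sigma_\kappa^h}
=\eta_C-\frac{\beta_h}{\beta_c}\,\frac{\Sigma_\kappa^h+\Sigma_\kappa^c}{\Delta S-\Sigma_\kappa^h}. \tag{3}$$

The choice $U=\mathbb I$ gives $\Sigma_\kappa=D(\rho\|\sigma)$ and recovers the weak coupling efficiency $\eta_{\rm weak}$. The two interactions can be chosen independently. Thus, the efficiency is maximized by minimizing $\Sigma_\kappa$ separately on each side.

## III. Maximum efficiency

Throughout this section, the working medium and the temperatures are fixed while the reservoirs grow.

### A. Design of interaction

Let $\tau_k$ be the eigenvalues of $\tau$, and let $X$ be the random variable that takes the value $x_k=-\ln\tau_k$ with probability $\tau_k$. Up to a constant, $X$ is the reservoir energy multiplied by $\beta$. Its variance is the heat capacity $C$.

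The *sorting interaction* of Ref. [5] corresponds to the unitary $U_{\rm s}$ that maps the $j$th eigenvector of $P$ to the $j$th eigenvector of $\sigma\otimes\tau$, with both spectra in decreasing order. It minimizes the first term of Eq. (2). We show that, for the reservoirs below, it also minimizes the full expression to leading order.

The following picture explains the results, although the proofs do not rely on it. Replacing $\rho$ by $\sigma$ shifts the distribution of the negative logarithm of the joint eigenvalues by $a$ on average. If $X$ has a broad, smooth density $f$, each term of Eq. (2) costs $a^2J/2$, where $J=\int f'^2/f$ is the Fisher information. A Gaussian density has $J=1/C$. An $N$-level reservoir essentially confines $X$ to $[0,\ln N]$, where the smallest possible value is $J=4\pi^2/\ln^2N$ [12].

Appendix A turns this picture into a lower bound for every $U$, including those that create coherence. Appendix B gives the corresponding upper bound for $U_{\rm s}$.

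### B. Spin reservoirs

Consider $M$ independent spins. Suppose that their gaps $\epsilon_j$, in units of $1/\beta$, are drawn independently from a fixed probability density with compact support in $(0,\infty)$. With probability exponentially close to one in $M$, the following holds (see Appendix C):

$$\min_U\Sigma_\kappa(U)=(1+\kappa)\frac{a^2}{2C}+O(M^{-3/2}). \tag{4}$$

The sorting interaction attains this value. For two such reservoirs, with $M$ the smaller number of spins, Eq. (3) gives

$$\eta_{\max}=\eta_C-(1+\kappa)\frac{\beta_h}{\beta_c}\frac{\Delta S}{2}\left(\frac1{C_h}+\frac1{C_c}\right)+O(M^{-3/2}). \tag{5}$$

For $\kappa=0$, the correction has the form familiar from the thermodynamics of finite reservoirs [8], and Ref. [6] contains a closely related lower bound. The new content is that a working medium of fixed dimension attains it in one contact per reservoir, and that the term neglected in Ref. [5] exactly doubles it.

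One spin has heat capacity at most $c_*=\max_\epsilon\,\epsilon^2/[4\cosh^2(\epsilon/2)]\approx0.4392$. Optimizing over the gaps as well yields

$$\lim_{M\to\infty}M\inf_{\{\epsilon_j\},\,U}\Sigma_\kappa=(1+\kappa)\frac{a^2}{2c_*}. \tag{6}$$

### C. Arbitrary reservoirs

We now allow any reservoir Hamiltonian with at most $N$ levels and put $L=\ln N$. The minimum dissipation is (see Appendix D)

$$\inf_{H_B,\,U}\Sigma_\kappa=(1+\kappa)\frac{2\pi^2a^2}{L^2}+O\!\left(\frac{\ln L}{L^3}\right). \tag{7}$$

Consequently, with $N=\min(N_h,N_c)$,

$$\boxed{\;\eta_{\max}=\eta_C-2\pi^2(1+\kappa)\frac{\beta_h}{\beta_c}\,\Delta S\left(\frac1{\ln^2N_h}+\frac1{\ln^2N_c}\right)\left[1+O\!\left(\frac{\ln\ln N}{\ln N}\right)\right]\;} \tag{8}$$

Equation (8) is the main result of this study. It is attained by the sorting interaction together with the reservoir spectrum

$$\beta E_k=\ln k-2\ln\sin\frac{\pi(\ln k+4)}{\ln N+8},\qquad k=1,\dots,N, \tag{9}$$

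which does not depend on the working medium. The factor $1/k$ in the resulting populations is that of the embezzling states of Ref. [13]. A squared-sine envelope on exponentially degenerate levels was found for bit erasure in Ref. [9], starting from a numerical search.

This envelope is in fact necessary. If a sequence of reservoirs and interactions satisfies $L^2\Sigma_\kappa\to2\pi^2(1+\kappa)a^2$, then $X/L$ converges in distribution to the density $2\sin^2(\pi t)$ on $[0,1]$. In particular,

$$\frac{C}{\ln^2N}\to\frac1{12}-\frac1{2\pi^2}. \tag{10}$$

### D. Comparison of efficiencies

The gap $\eta_C-\eta_{\rm weak}$ is a positive constant, whereas the gaps in Eqs. (5) and (8) vanish. The reversal $\eta_{\rm str}>\eta_{\rm weak}$ is therefore guaranteed for all sufficiently large reservoirs of either type. The work per cycle simultaneously approaches the Carnot value $(\beta_h^{-1}-\beta_c^{-1})\Delta S$.

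The required interaction is bounded. Let $\Xi=\max(\|\ln\rho\|,\|\ln\sigma\|)$. For $U_{\rm s}$, Eq. (1) becomes

$$\beta H_{SB}=(\ln\sigma-\ln\rho)\otimes\mathbb I+\hat\ell+\text{const},\qquad \hat\ell=\ln P-\ln R. \tag{11}$$

Appendix B shows that $\|\hat\ell\|\le\Xi$. The constant is fixed by $\mathrm{Tr}[H_{SB}P]=0$, so $\|\beta H_{SB}\|\le4\Xi$ for every reservoir size.

A mean field on the system, as in the first term of Eq. (11), is indispensable. The standard Peierls–Bogoliubov inequality gives

$$D(P\|R)-D(\rho\|\sigma)=\ln\frac{Z_{SB}}{Z_SZ_B}\ge-\beta\,\mathrm{Tr}[H_{SB}(\sigma\otimes\tau)],$$

where the $Z$'s are the partition functions. Hence, if $\mathrm{Tr}_B[H_{SB}(\mathbb I\otimes\tau)]=0$ on both sides, then $\eta_{\rm str}\le\eta_{\rm weak}$. This is consistent with the losses reported in Refs. [2,3].

### E. Landauer's principle

In the setting of Refs. [6,9], a unitary $U$ acts on $\rho\otimes\tau$ and leaves the system in a state $\sigma$. If $Q_B$ is the energy gained by the reservoir, the entropy production is

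$$\Sigma=\beta Q_B+a=D\big(U(\rho\otimes\tau)U^\dagger\,\|\,\sigma\otimes\tau\big)=\Sigma_0(U).$$

For $\kappa=0$, our lower bound is uniform in the states and allows any rank. Every process on an $n$-level system with $|a|\ge a_0>0$ therefore obeys, for large $N$,

$$\Sigma\ge\frac{2\pi^2a^2}{\ln^2N}-K\frac{\ln\ln N}{\ln^3N}, \tag{12}$$

where $K$ and the threshold on $N$ depend only on $n$ and $a_0$.

For fixed full-rank $\rho$ and $\sigma$, the leading term is attained with the final state exactly $\sigma$. To see this, use Eq. (9) with $\lfloor N/n\rfloor$ levels, and add to the reservoir an $n$-level system whose Gibbs state is $\sigma$. Apply $U_{\rm s}$, and then swap the system with the added part. The swap leaves $\sigma\otimes\tau\otimes\sigma$ invariant, so the entropy production equals $\Sigma_0(U_{\rm s})$. For a qubit, the added part is one spin, so Eq. (6) carries over as well.

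The table gives the leading entropy production for erasing one bit with $M$ qubits. We take $M\to\infty$ first and then let the erasure error vanish.

| Reservoir | Lower bound listed in Ref. [9] | Earlier protocol | Optimum |
|---|---|---|---|
| Interacting | $\simeq2/M^2$ (from the formula of Ref. [6]) | $2\pi^2/M^2$ [9] | $2\pi^2/M^2$ |
| Noninteracting | $1/(3M)$ | $\pi^2/(8M)\approx1.234/M$ [10] | $(\ln2)^2/(2c_*M)\approx0.547/M$ |

Because Eq. (12) is uniform in $\sigma$, it also covers protocols whose error decreases with $M$, such as that of Ref. [9].

## IV. Example

We take the two-level medium of Ref. [5], with $\beta_c=2$, $\beta_h=1/2$, and gaps $0.8$ and $1.6$ on the cold and hot sides. Then $\eta_{\rm weak}=1/2$ and $\eta_C=3/4$. The excited populations are $(1+e^{1.6})^{-1}$ and $(1+e^{0.8})^{-1}$, which give $\Delta S\approx0.1664$.

Let each reservoir consist of $M$ qubits, and use the convention $\kappa=1$. Equations (6) and (8) give the leading behavior

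$$\eta_{\max}\simeq\frac34-\frac{0.189}{M}\quad\text{(noninteracting)},\qquad
\eta_{\max}\simeq\frac34-\frac{6.84}{M^2}\quad\text{(interacting)}.$$

In both cases, the work per cycle tends to $0.250$, compared with $0.114$ under weak coupling. The two leading corrections coincide at $M=4\pi^2c_*/(\ln2)^2\approx36$ for every working medium. We have not evaluated the constants in the remainders, so these expressions should not be applied to reservoirs of a few qubits.

## V. Conclusion

In this study, we determined the leading distance from the Carnot efficiency of the best strong coupling Otto cycle. It is set by the heat capacities for generic spin reservoirs and by Eq. (8) for optimal reservoirs of a given dimension. The sorting interaction is asymptotically optimal in both cases, and the optimal limiting energy distribution is unique. The same bounds fix the finite-size constants in Landauer's principle for interacting and noninteracting reservoirs.

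As in Refs. [5,9], we have not restricted the duration or complexity of the unitary. The optimum under such restrictions, and the exact optimum for small reservoirs, remain open.

## Appendix A: Lower bound on dissipation

Brackets denote expectation values, and $K$ denotes a constant that may change from line to line. Let $\delta_0=1/[10(1+\ln n)]$ and $b\ge1$. Take $0<\omega\le\delta_0$ and a $C^2$ function $v:\mathbb R\to[-\delta_0,\delta_0]$ such that, with $w=|v|+\omega$,

$$|v'|\le bw^2,\qquad|v''|\le bw^3. \tag{A1}$$

We prove that, for every reservoir and every $U$,

$$\Sigma_\kappa(U)\ge(1+\kappa)a^2\left\langle-v'(X)-\tfrac12v(X)^2\right\rangle-K\langle w(X)^3\rangle. \tag{A2}$$

Here $K$ depends only on $b$ and $n$ if $\kappa=0$, and also on $\Xi$ if $\kappa=1$. The argument is a form of Kantorovich duality for matching two spectra.

*Notation.*—Set $\chi=av$, so that $|\chi|\le1/10$. Since $|(1/w)'|\le b$ almost everywhere and $w\le1$,

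$$w(x+s)\le(1+b|s|)\,w(x). \tag{A3}$$

Let $e^{-\xi_i}$ and $e^{-\xi_i'}$ be the eigenvalues of $\rho$ and $\sigma$. The eigenvalues of $P$ are $p_\alpha=e^{-\xi_i-x_k}$, with $\alpha=(i,k)$, and those of $R$ are denoted by $r_j$. The squared overlaps $A_{\alpha j}$ of the two eigenbases form a doubly stochastic matrix. Therefore,

$$D(P\|R)=\sum_{\alpha,j}A_{\alpha j}\,c(p_\alpha,r_j),\qquad c(p,r)=p\ln\frac pr-p+r.$$

Let $h(t)=e^t-1-t$ and $\tilde\tau=\mathrm{Tr}_SR$. The Gibbs variational principle gives $D(\tilde\tau\|\tau)\ge\mathrm{Tr}[\tilde\tau G]-\ln\mathrm{Tr}[\tau e^G]$ for Hermitian $G$ commuting with $\tau$. Taking $G=-\chi(-\ln\tau)$ and using $\ln y\le y-1$, we obtain

$$D(\tilde\tau\|\tau)\ge\sum_{\alpha,j}A_{\alpha j}(p_\alpha-r_j)\chi(x_k)-\langle h(-\chi(X))\rangle. \tag{A4}$$

*Pointwise inequality.*—Define $F(p)=\int_0^p\chi(-\ln t)\,dt$. For one pair $(\alpha,j)$, write $r_j=r=e^{-z}$ and $p_\alpha=p=re^\ell$. Substituting $t=re^s$ gives

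$$\begin{aligned}\Gamma&:=(1+\kappa)[F(p)-F(r)]-\kappa(p-r)\chi(x_k)-c(p,r)\\&\;=r\int_0^\ell e^s[g(s)-s]\,ds,\end{aligned}$$

where $g(s)=(1+\kappa)\chi(z-s)-\kappa\chi(x_k)$. We claim that

$$\Gamma\le r\left[\tfrac12\chi(z)^2+Kw(z)^3\right]. \tag{A5}$$

Note that $|g|\le0.3$. For $\ell\ge1$, the integral is at most $0.3(e-1)-1<0$. For $\ell\le-1$, it is at most $0.3(1-e^{-1})-(1-2e^{-1})<0$.

For $|\ell|<1$, we have $|z-x_k|\le1+\Xi$. Equations (A1) and (A3) then give $|g(s)-\chi(z)|\le Kw(z)^2$ on the range of integration, and $\Xi$ enters only if $\kappa=1$. Since $\max_\ell\int_0^\ell e^s(t-s)\,ds=h(t)$, it follows that

$$\Gamma\le r\max_\pm h\big(\chi(z)\pm Kw(z)^2\big).$$

Expanding $h$ proves Eq. (A5).

*Summation.*—Let $\xi$ and $\xi'$ take the values $\xi_i$ and $\xi_i'$ with probabilities $e^{-\xi_i}$ and $e^{-\xi_i'}$. Let $T$ be exponential with mean one, and take all these variables independent of each other and of $X$. Because $F(e^{-y})=e^{-y}\langle\chi(y+T)\rangle$ and $R$ has the spectrum of $\sigma\otimes\tau$,

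$$\mathrm{Tr}F(P)-\mathrm{Tr}F(R)=\langle\chi(X+\xi+T)-\chi(X+\xi'+T)\rangle.$$

Multiplying Eq. (A5) by $A_{\alpha j}$, summing, and using Eq. (A4), we find

$$\begin{aligned}\Sigma_\kappa\ge{}&(1+\kappa)\langle\chi(X+\xi+T)-\chi(X+\xi'+T)\rangle\\&-\left\langle\tfrac12\chi(X+\xi')^2+Kw(X+\xi')^3\right\rangle-\kappa\langle h(-\chi(X))\rangle.\end{aligned} \tag{A6}$$

For $s\ge0$, Eqs. (A1) and (A3) bound each of

$$|\chi(x+s)-\chi(x)-s\chi'(x)|,\qquad|\chi(x+s)^2-\chi(x)^2|,\qquad w(x+s)^3$$

by $K(1+s)^5w(x)^3$. The required moments of $\xi$ and $\xi'$ are bounded in terms of $n$, because $\langle e^\xi\rangle=\langle e^{\xi'}\rangle=n$. Finally, $\langle\xi\rangle-\langle\xi'\rangle=-a$ and $h(-\chi)\le\chi^2/2+Kw^3$. Inserting these relations into Eq. (A6) yields Eq. (A2).

For $\kappa=0$, the result extends to states of any rank. Mix both states with $\mathbb I/n$ with weight $\varepsilon$. By joint convexity, the new value of $\Sigma_0$ is at most $(1-\varepsilon)\Sigma_0+O(\varepsilon)$ for the given reservoir. Now apply Eq. (A2) and let $\varepsilon\to0$.

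## Appendix B: Dissipation under the sorting interaction

Order the $x_k$ increasingly, and let $\mathcal N(x)=\#\{k:x_k\le x\}$. Suppose that, for all $k$ in a set $\mathcal G$,

$$\ln\mathcal N(x_k+s)=c_k+(1+\gamma_k)s+O(w_k^2)\qquad(|s|\le2\Xi+1) \tag{B1}$$

uniformly, with $|\gamma_k|\le\min(1/2,w_k)$ and $w_k\le1$. We prove that

$$\Sigma_\kappa(U_{\rm s})\le(1+\kappa)\frac{a^2}2\sum_{k\in\mathcal G}\tau_k\gamma_k^2+K\sum_{k\in\mathcal G}\tau_kw_k^3+K\sum_{k\notin\mathcal G}\tau_k. \tag{B2}$$

Under $U_{\rm s}$, the states $P$ and $R$ commute, and their $j$th largest eigenvalues $p_j=e^{-y_j}$ and $r_j=e^{-z_j}$ belong to the same eigenvector. Both $\rho\otimes\tau$ and $\sigma\otimes\tau$ lie between $e^{-\Xi}\,\mathbb I\otimes\tau$ and $\mathbb I\otimes\tau$. Hence $y_j$ and $z_j$ lie in $[x_{\lceil j/n\rceil},x_{\lceil j/n\rceil}+\Xi]$, and $\ell_j=z_j-y_j$ satisfies $|\ell_j|\le\Xi$.

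Monotonicity under the partial trace gives $D(\tilde\tau\|\tau)\le D(R\|P)$. Therefore,

$$\begin{aligned}\Sigma_\kappa(U_{\rm s})&\le\sum_jp_j\left[(\ell_j-1+e^{-\ell_j})+\kappa(1-e^{-\ell_j}-\ell_je^{-\ell_j})\right]\\&\le\sum_jp_j\left[\tfrac{1+\kappa}2\ell_j^2+K|\ell_j|^3\right].\end{aligned} \tag{B3}$$

Let $y_j=x_k+\xi_i$ with $k\in\mathcal G$. For $-\Xi-1\le t\le2\Xi$, Eq. (B1) shows that the number of $y$'s not exceeding $x_k+t$ is

$$\sum_{i'}\mathcal N(x_k+t-\xi_{i'})=e^{c_k+(1+\gamma_k)t+O(w_k^2)}\,\mathrm{Tr}\rho^{1+\gamma_k}.$$

The same formula with $\sigma$ counts the $z$'s. Even with degeneracies, $j$ lies between the left limit and the value of the first counting function at $y_j$, and likewise for the second at $z_j$. Equating the two resulting expressions for $\ln j$ gives

$$\ell_j=\frac{\ln\mathrm{Tr}\rho^{1+\gamma_k}-\ln\mathrm{Tr}\sigma^{1+\gamma_k}}{1+\gamma_k}+O(w_k^2)=a\gamma_k+O(w_k^2).$$

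We insert this into Eq. (B3), use $|\ell_j|\le\Xi$ for $k\notin\mathcal G$, and sum over $i$. This proves Eq. (B2).

## Appendix C: Spin reservoirs

Let $m=\langle X\rangle$. The fourth central moment of a single spin's contribution to $X$ is bounded uniformly in its gap. Independence then gives $\langle(X-m)^4\rangle=O(M^2)$ and $\langle|X-m|^3\rangle=O(M^{3/2})$.

*Lower bound.*—Let $V\ge C$ be of order $M$, and choose

$$v(x)=-\delta_0\tanh\frac{x-m}{\delta_0V},\qquad\omega=V^{-1/2}.$$

For large $M$, Eq. (A1) holds with $b=2$. From $|\tanh t|\le|t|$,

$$\left\langle-v'-\tfrac12v^2\right\rangle\ge\frac1V-\frac C{2V^2}-\frac C{\delta_0^2V^3}\ge\frac1{2V}-O(M^{-2}),$$

and $\langle w^3\rangle=O(M^{-3/2})$. With $V=C$, Eq. (A2) gives the lower bound in Eq. (4). With $V=c_*M$, it gives the lower bound in Eq. (6) for arbitrary gaps.

*Upper bound.*—In this part, $c$ denotes positive constants. Let $\Lambda(\theta)=\ln\langle e^{\theta X}\rangle$. For $|\theta|\le1/2$, $\Lambda''$ is of order $M$ and $\Lambda'''=O(M)$. Take $\mathcal G=\{k:|x_k-m|\le cM\}$ with $c$ small. By Hoeffding's inequality, its complement has exponentially small weight. For $x=x_k$ with $k\in\mathcal G$, the equation $\Lambda'(\theta)=x$ has a solution $|\theta|\le1/2$, and

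$$\theta=\frac{x-m}C+O\!\left(\frac{(x-m)^2}{M^2}\right). \tag{C1}$$

Tilt the distribution of $X$ by $e^{\theta X}$, under which the spins remain independent. Put $\mu=1-\theta$, and let $f$ be the density of $X+T/\mu$ under the tilted distribution. Then

$$\mathcal N(y)=\langle e^X\mathbf 1_{X\le y}\rangle=\mu^{-1}e^{\Lambda(\theta)+\mu y}f(y). \tag{C2}$$

Let $\bar f$ be the convolution of $f$ with the uniform density on $[0,1/M]$. Since $e^{\mu y}f(y)$ is nondecreasing,

$$e^{-\mu/M}\bar f(y)\le f(y)\le e^{\mu/M}\bar f(y+1/M). \tag{C3}$$

Fourier inversion gives

$$\bar f(x+s)=\frac1{2\pi}\int e^{-its}\,\psi(t)\,\frac1{1-it/\mu}\,\frac{e^{it/M}-1}{it/M}\,dt,\qquad\psi(t)=\langle e^{it(X-x)}\rangle_\theta.$$

We split the integral at a small fixed $t_0>0$ and keep $s$ bounded.

For $|t|>t_0$, the integrand is bounded by $KM\Phi(t)/t^2$, where

$$\Phi(t)=\exp\Big[-c\sum_j(1-\cos t\epsilon_j)\Big]\ge|\psi(t)|$$

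uniformly in $\theta$. Because the gaps have a density, the modulus of their characteristic function is bounded away from one on $|t|\ge t_0$. The average of $\Phi(t)$ over the gaps is therefore exponentially small in $M$, uniformly on this range. By Markov's inequality, $\int_{|t|>t_0}\Phi(t)t^{-2}dt$ is exponentially small except with exponentially small probability. This event does not depend on $k$.

For $|t|\le t_0$, the cumulant expansion shows that the integrand has modulus $\exp[-\Lambda''t^2/2+O(t^2+Mt^4)]$ and phase $O(|t|+M|t|^3)$. Its real part is thus

$$e^{-\Lambda''t^2/2}+O\!\left((t^2+Mt^4+M^2t^6)\,e^{-cMt^2}\right).$$

Integration yields $\bar f(x+s)=[2\pi\Lambda''(\theta)]^{-1/2}[1+O(1/M)]$.

Together with Eqs. (C2) and (C3), this establishes Eq. (B1) with $\gamma_k=-\theta$ and $w_k=|\theta|+M^{-1/2}$. Equation (C1) and the moment bounds give

$$\sum_{k\in\mathcal G}\tau_k\gamma_k^2\le\frac1C+O(M^{-3/2}),\qquad\sum_{k\in\mathcal G}\tau_kw_k^3=O(M^{-3/2}).$$

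Equation (B2) now completes the proof of Eq. (4). Supporting the gap density in an arbitrarily small interval around the maximizer that defines $c_*$ completes the proof of Eq. (6).

## Appendix D: Reservoirs of a given dimension

Any reservoir with at most $N$ levels satisfies $X\ge0$ and $\langle e^X\rangle\le N$. Hence

$$\Pr(X>L+t)\le e^{-t}. \tag{D1}$$

*Lower bound.*—Fix a smooth function $0\le\zeta\le1$ that equals one on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. For $\omega\le\delta\le\delta_0$, let $v$ solve

$$v'=-\Big(2\omega^2+\frac{v^2}2+\frac{|v|^3}\delta\Big)\,\zeta(v/\delta) \tag{D2}$$

and pass through zero. Then $|v|\le\delta$ and $w\le2\delta$. The first factor is at most $2w^2$, and its derivative with respect to $v$ is at most $4w$ in modulus. Thus, Eq. (A1) holds with $b=8+8\sup|\zeta'|$, independently of $\delta$ and $\omega$.

Let $K_0$ be the corresponding constant in Eq. (A2), and fix $\delta=\min(\delta_0,a_0^2/4K_0)$ with $0<a_0\le|a|$. Wherever $|v|\le\delta/2$, Eq. (D2) and $w^3\le4(|v|^3+\omega^3)$ give

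$$(1+\kappa)a^2\left(-v'-\tfrac12v^2\right)-K_0w^3\ge2(1+\kappa)a^2\omega^2-4K_0\omega^3. \tag{D3}$$

Elsewhere, the left side is bounded below by a constant.

The interval on which $|v|\le\delta/2$ has length

$$\begin{aligned}2\int_0^{\delta/2}\frac{dv}{2\omega^2+v^2/2+v^3/\delta}&\ge\int_0^{\delta/2}\left[\frac4{4\omega^2+v^2}-\frac{8v^3/\delta}{(4\omega^2+v^2)^2}\right]dv\\&\ge\frac\pi\omega-\frac8\delta-\frac4\delta\ln\Big(1+\frac{\delta^2}{16\omega^2}\Big).\end{aligned}$$

Choose $\omega=\pi/(L+K_1\ln L)$ with $K_1$ sufficiently large, depending on $\delta$. For large $L$, the length exceeds $L+3\ln L$, so we can translate $v$ to make Eq. (D3) hold on $[0,L+3\ln L]$. By Eq. (D1), $X$ falls outside this interval with probability at most $L^{-3}$. Equation (A2) then gives

$$\Sigma_\kappa\ge(1+\kappa)\frac{2\pi^2a^2}{L^2}-K\frac{\ln L}{L^3}.$$

This is the lower bound in Eq. (7). For $\kappa=0$, all constants depend only on $n$ and $a_0$, which proves Eq. (12).

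*Upper bound.*—For $0\le u\le L$, define

$$\Omega=\frac\pi{L+8},\quad\phi(u)=\Omega(u+4),\quad\gamma(u)=2\Omega\cot\phi(u),\quad d(u)=4+\min(u,L-u).$$

A subscript $k$ denotes evaluation at $u=\ln k$. The spectrum in Eq. (9) has $\tau_k=\sin^2\phi_k/(Zk)$. Comparing sums with integrals in $u$ gives

$$Z=\frac L2+O(1),\qquad\sum_k\frac{\cos^2\phi_k}k=\frac L2+O(1).$$

Since $\sin\phi=\sin(\Omega d)$ and $\Omega d\le\pi/2$, we have $|\gamma|\le2/d\le1/2$ and $|\gamma'|\le\pi^2/(2d^2)$.

The levels are the values at $u=\ln k$ of $x(u)=u-\ln\sin^2\phi(u)+\ln Z$. This function is increasing, because $x'=1-\gamma\in[1/2,3/2]$. Hence $\mathcal N(x(u))=\lfloor e^u\rfloor$.

Let $\mathcal G=\{k:d_k\ge16(\Xi+1)\}$. For $k\in\mathcal G$ and $|s|\le2\Xi+1$, inversion of $x(u)$ gives

$$u(x_k+s)=\ln k+(1+\gamma_k)s+O(d_k^{-2}).$$

Taking the integer part changes the logarithm by $O(e^{-u})=O(d_k^{-2})$. Thus, Eq. (B1) holds with $w_k=2/d_k$.

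Using $\tau_k\le Kd_k^2/(kL^3)$, we obtain

$$\sum_k\tau_k\gamma_k^2=\frac{4\Omega^2}Z\sum_k\frac{\cos^2\phi_k}k=\frac{4\pi^2}{L^2}+O(L^{-3}),$$

$$\sum_k\tau_kw_k^3\le\frac K{L^3}\sum_k\frac1{kd_k}=O\!\left(\frac{\ln L}{L^3}\right).$$

The second estimate also bounds the weight outside $\mathcal G$, where $w_k$ exceeds a positive constant. Equation (B2) gives the upper bound in Eq. (7).

*Uniqueness.*—Suppose that $L^2\Sigma_\kappa\to2\pi^2(1+\kappa)a^2$. By Eq. (D1), the distributions of $X/L$ are tight, and every subsequential limit $\nu$ is supported in $[0,1]$. For a smooth, compactly supported $\varphi$, apply Eq. (A2) with $v(x)=\varphi(x/L)/L$ and $\omega=1/L$. In the limit,

$$\int\left(-\varphi'-\tfrac12\varphi^2\right)d\nu\le2\pi^2.$$

Optimizing over multiples of $\varphi$ gives $(\int\varphi'd\nu)^2\le4\pi^2\int\varphi^2d\nu$.

Huber's characterization of Fisher information [14] states that, if $\sup_\varphi(\int\varphi'd\nu)^2/\int\varphi^2d\nu$ is finite, then $\nu$ has an absolutely continuous density $f$ on $\mathbb R$ and the supremum equals $\int f'^2/f$. Therefore, $\sqrt f$ vanishes at $0$ and $1$, is normalized in $L^2$, and satisfies $\int_0^1[(\sqrt f)']^2\le\pi^2$. The equality case of Wirtinger's inequality forces $f(t)=2\sin^2(\pi t)$. Equation (D1) also ensures convergence of the second moments, which gives Eq. (10).
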